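\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Failure of Global Convergence for MMD Gradient Flows\\ with Power Kernels in Dimensions Three and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Wasserstein gradient flow of the squared Maximum Mean Discrepancy with kernel $-|x|^q$ need not converge to its target. This happens in $\R^3$ for every $1<q<2$, and in $\R^4$ for the energy distance $q=1$. In our examples the target is smooth and strictly positive with finite fourth moment, and the initial density is smooth with compact support. The solution stays in a fixed ball and has no limit at all. Its omega-limit set is a closed curve of stationary states, each carried by finitely many spheres of codimension two, and none of them is a local minimizer of the energy. The same conclusion holds for the attraction-repulsion equation with any background mass larger than one. The proof does not use a stable spurious equilibrium: the mass circulates forever through unstable configurations, in such a way that it is compressed on average.
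\end{abstract}

{\it Keywords}: Maximum Mean Discrepancy, energy distance, attraction-repulsion potentials, Wasserstein gradient flows, omega-limit sets

\smallskip
AMS Classification: 35B40, 35Q70, 49Q22, 37D25

\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of probability densities on $\R^d$ that evolve by
\begin{equation}\label{eq:main}
 \partial_t\phi_t=\operatorname{div}\bigl(\phi_t\nabla(V-\psi*\phi_t)\bigr),
 \qquad V=\psi*\omega,\qquad \psi(x)=|x|^q,\quad 1\le q<2.
\end{equation}
Particles are attracted by a fixed density $\omega\ge0$ and repel one another through the same kernel. This is the attraction-repulsion equation of Fornasier, Huang and Sun \cite{FHS}, with both of their exponents equal to $q-1$. When $\omega$ has unit mass, \eqref{eq:main} is used to sample from $\omega$, and the basic question is whether $\phi_t$ converges to $\omega$. We answer this question in the negative, for smooth data in dimensions three and four.

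\subsection*{The energy and the convergence problem}

Equation \eqref{eq:main} is the Wasserstein gradient flow of
\[
 E(\phi)=\int V\dd\phi-\frac12\iint\psi(x-y)\dd\phi(x)\dd\phi(y).
\]
If $\omega(\R^d)=1$, then $E(\phi)-E(\omega)$ is the squared Maximum Mean Discrepancy (MMD) between $\phi$ and $\omega$, known for $q=1$ as the energy distance. It is strictly convex for linear interpolation, but not displacement semiconvex when $d\ge2$ \cite{HGBS}.

It is proved in \cite[Corollary 8.9]{FHS} that every omega-limit point of a solution is stationary, and that the solution converges if there is only one such point. Rosenzweig, Slep\v cev and Wang \cite{RSW} prove that the target is the only absolutely continuous stationary state with finite $q$-th moment. They deduce convergence to the target under moment and $L^p$ bounds that are uniform in time, and ask whether such bounds hold. Convergence without them is recorded as open in \cite[Section 9]{FHS}; see also \cite{DLRR}. The issue is whether a bounded density can approach a singular stationary state as $t\to\infty$.

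\subsection*{Relation to earlier work}

Convergence to the target is known for the distance kernel on the line \cite{DFHM,DSBHS} and, under suitable hypotheses, for the Coulomb kernel \cite{BV,CCCF}. For smoother Riesz kernels on the torus, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} prove convergence from data close to the target. Lin and Rigollet \cite{LR} prove global convergence to the uniform measure on a closed manifold for a class of $C^2$ kernels. Desai, Liu, Roplekar and Rosenzweig \cite{DLRR} obtain global convergence for the present kernels after adding jumps to the dynamics. Saddle equilibria of the particle system are constructed in \cite{RSW}. Such equilibria do not decide the question for densities, since an unstable singular state is expected to thicken when approximated by a density; compare the fattening instability of \cite{BCLR}.

Our construction borrows two ideas from dynamical systems. The first is that a smooth gradient flow can spiral toward a circle of critical points \cite{PdM}. The second is the device of Ma\~n\'e and Bochi \cite{Bochi}, in which a small perturbation exchanges the expanding and contracting directions of a planar cocycle and so equalizes its Lyapunov exponents. The difficulty here is that the interaction is fixed. Only the one-particle potential $V$ can be chosen, and it must come from a positive density of prescribed mass.

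\subsection*{Contributions and organization}

The main result, Theorem~\ref{thm:main}, gives smooth data for which $\phi_t$ does not converge. Thus the uniform $L^p$ bound assumed in \cite{RSW} and the uniqueness assumed in \cite[Corollary 8.9]{FHS} can both fail, and neither can be removed from those convergence theorems.

We work with axisymmetric measures, so that a sphere of codimension two, called a ring, is a point of a half-plane. Section~\ref{sec:setting} sets up this reduction. In Section~\ref{sec:circles} we build a stationary state carried by circles in the half-plane. Each circle attracts in some places and repels in others, and attraction wins on average. In Section~\ref{sec:chains} each circle is replaced by a rotating chain of rings. In Section~\ref{sec:light} we add light rings, which can steer the chains and which have a direction of motion that the chains do not feel. In Section~\ref{sec:spiral} the light rings drift in that direction along spirals. Since they never revisit a point, a force depending on time can be stored in the fixed potential $V$. We use it to keep the chains turning and to make every ring attract its surroundings. Section~\ref{sec:smooth} replaces the rings by a smooth density. One computation is deferred to Appendix~\ref{app}.

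\section{Setting, notation, and main result}\label{sec:setting}

Write $\T=\R/\mathbb Z$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $F_\phi=V-\psi*\phi$. A \emph{Lagrangian solution} is a curve $\phi_t=(X_t)_\#\phi_0$ with $\dot X_t=-\nabla F_{\phi_t}(X_t)$ and $X_0=\mathrm{id}$. Let $\omega$ and $\phi_0$ be bounded and integrable, with a finite moment of some order larger than one. By \cite[Theorem 4.1]{FHS} there is exactly one global Lagrangian solution that obeys the maximum-principle bound $\|\phi_t\|_\infty\le e^{Ct}\|\phi_0\|_\infty$ and keeps that moment bounded on finite time intervals. A measure $\mu$ is a \emph{zero-flux stationary state} if $\nabla F_\mu=0$ holds $\mu$-almost everywhere.

\begin{assumption}\label{ass}
Throughout, either $d=3$ and $1<q<2$, or $d=4$ and $q=1$. We put $\beta:=d+q-2\in(2,3]$.
\end{assumption}

\begin{theorem}[Failure of convergence]\label{thm:main}
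Let $M\ge1$. There are a density $\omega\in C^\infty(\R^d)$ of mass $M$ with
\begin{equation}\label{eq:class}
 c\langle x\rangle^{-2d-q}\le\omega(x)\le C\langle x\rangle^{-2d-q}\qquad(c,C>0),
\end{equation}
a probability density $\phi_0\in C_c^\infty(\R^d)$, and a continuous injective curve $(\mu_\alpha)_{\alpha\in\T}$ of probability measures with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The solution $\phi_t$ of \eqref{eq:main} is supported in a fixed ball, and its set of narrow limit points as $t\to\infty$ is $\{\mu_\alpha:\alpha\in\T\}$.
\item Each $\mu_\alpha$ is a zero-flux stationary state carried by finitely many $(d-2)$-spheres, and is not a local minimizer of $E$ for the distance $W_\infty$.
\end{enumerate}
In particular, $\phi_t$ has no limit and $\|\phi_t\|_{L^p}\to\infty$ for every $p>1$. If $M=1$, then $\inf_t\operatorname{MMD}(\phi_t,\omega)>0$.
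\end{theorem}

Multiplying $\omega$ and $\phi$ by the same constant only rescales time. Until the end of the proof we therefore require only that their masses be equal.

\subsection*{Axisymmetric reduction}

Write $x=(x',z)\in\R^{d-1}\times\R$ and $r=|x'|$. Axisymmetric objects are identified with objects on the closure of $\HH=\{p=(r,z):r>0\}$. The point mass at $p\in\HH$ corresponds to the uniform probability on a $(d-2)$-sphere, the \emph{ring} $p$. Its potential at another point is given by Euler's integral: with $\bar p'=(-r',z')$,
\[
 U(p,p')=|p-\bar p'|^q\,{}_2F_1\Bigl(-\frac q2,\frac{d-2}2;d-2;1-\frac{|p-p'|^2}{|p-\bar p'|^2}\Bigr).
\]
The connection formula \cite[15.3.6]{AS} yields
\begin{equation}\label{eq:U}
 U(p,p')=U_0(p,p')-w(p,p')|p-p'|^\beta,
\end{equation}
where $U_0$ and $w>0$ are symmetric and real analytic on $\HH\times\HH$. In particular $U\in C^{2,\beta-2}_{\rm loc}$.

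Put $B=\nabla_1\nabla_2U$. Its $zz$ entry is an average of $-\partial_z^2\psi$, so it is negative everywhere. The matrix $B(p,p)$ is invertible. Indeed, it is diagonal, and for $r=1$ its $rr$ entry is the ring average of $\frac{q^2}4S^{q/2}-qS^{q/2-1}$, where $S=|x-y|^2$ has mean $2$. This is negative by Chebyshev's correlation inequality.

A \emph{source} is a compactly supported distribution $T$ in $\HH$, plus possibly finitely many point masses on the axis. Its potential is $UT(p)=\ip T{U(p,\cdot)}$. Let $\cT$ be the class of smooth axisymmetric densities satisfying \eqref{eq:class}.

\begin{lemma}[Small changes of the potential]\label{lem:open}
Given $c>0$ and a ball $K$ centered at the origin, there is $\eps_0>0$ with the following property. Let $\omega\in\cT$ have lower constant $c$, let $|m|\le\eps_0$, and let $g\in C_c^\infty(K)$ be axisymmetric with $\|g\|_{C^6}\le\eps_0$. Then some $\omega'\in\cT$, with lower constant $c/2$ and mass $\omega(\R^d)+m$, satisfies $\psi*\omega'=\psi*\omega+g$ on $K$.
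\end{lemma}

\begin{proof}
Since $d+q\le5$, the smooth function $h=(-\Delta)^{(d+q)/2}g$ satisfies $|h|\le C\|g\|_{C^6}\langle x\rangle^{-2d-q}$. Its moments of orders zero and one vanish, so $\psi*h\to0$ at infinity. Away from the origin $\widehat\psi(k)=c_0|k|^{-d-q}$ with $c_0\ne0$, whence $\psi*h=c_0g$. For $m=0$ take $\omega'=\omega+h/c_0$. In general, first add a multiple of $\langle x\rangle^{-2d-q}$ with mass $m$, and cancel its potential on $K$ by the case $m=0$ on a larger ball.
\end{proof}

We refer to this operation as \emph{adding $g$ to $V$}. It will be used finitely many times, with one ball $K$ containing the whole construction. We often combine it with an elementary remark. If a vector field $f$ along a smooth embedded closed curve has zero circulation, then $f=\nabla g$ on the curve for some $g$ supported near it, with $\|g\|_{C^6}\le C\|f\|_{C^6}$. To see this, take $g$ affine along normals and cut off.

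\begin{lemma}[Antilocality]\label{lem:anti}
If $T$ is supported at finitely many points of $\HH$ and $UT$ is constant on a nonempty open set, then $T=0$.
\end{lemma}

\begin{proof}
Lift $T$ to a distribution $\widetilde T$ on $\R^d$. By analyticity, $g=\psi*\widetilde T-\text{const}$ is supported on finitely many rings. The Fourier transforms of $\widetilde T$ and $g$ are entire, and the first is a nonzero multiple of $|k|^{d+q}$ times the second. Since $|k|^{d+q}$ is not rational, comparing terms of lowest order shows that both vanish.
\end{proof}

\section{A stationary state carried by circles}\label{sec:circles}

Let $\gamma:\T\to\HH$ be a regular parametrization of a circle of radius $\eta$, with outer normal $n$. For $p,p'$ on the circle, $(p-p')\cdot n(p)=|p-p'|^2/(2\eta)$. Hence
\begin{equation}\label{eq:normal}
 n\cdot\nabla_1U=n\cdot\nabla_1U_0-\widetilde w\,|p-p'|^\beta,\qquad
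 \widetilde w:=\frac{\beta w}{2\eta}+n\cdot\nabla_1w,
\end{equation}
and $\widetilde w>0$ for small $\eta$. Define
\begin{equation}\label{eq:chi}
 \chi_\gamma(\theta):=\partial_s\Big|_{s=0}\Bigl[\widetilde w\bigl(\gamma(\theta),\gamma(\theta+s)\bigr)\frac{|\gamma(\theta)-\gamma(\theta+s)|^\beta}{|s|^\beta}\Bigr].
\end{equation}

\begin{proposition}[Background state]\label{prop:back}
There are disjoint circles in $\HH$ with smooth regular parametrizations $\gamma_1,\dots,\gamma_J$, a closed disc $D\subset\HH$ with center $p_0$ disjoint from them, and $\omega\in\cT$ of mass $J$, such that
\[
 F:=V-\bar G,\qquad \bar G:=\sum_j\int_\T U(\cdot,\gamma_j(\theta))\dd\theta,
\]
has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $F$ is constant on $D$, and $\int_\T B(p_0,\gamma_1(\theta))\dd\theta$ is invertible.
\item For each $j$, $\nabla F=0$ along $\gamma_j$ and $\int_\T F_{nn}(\gamma_j(\theta))\dd\theta>0$.
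\item For each $j$, the function $\chi_{\gamma_j}$ has a simple zero $\theta_j$ at which $F_{nn}(\gamma_j(\theta_j))=0$.
\end{enumerate}
\end{proposition}

In the proof we first allow $F=V-UT$ for a signed source $T$ with $\ip T1=\omega(\R^d)$. The \emph{point source} $(\mu,\xi)$ at $p\in\HH$ is $T_p:f\mapsto\mu f(p)+\xi\cdot\nabla f(p)$. If $T=T_p$ near $p$, then by \eqref{eq:U}
\[
 F(\cdot)=F_{\rm reg}(\cdot)+\ip{T_p}{w(\cdot,p')|\cdot-p'|^\beta}
\]
there, with $F_{\rm reg}$ smooth. We call $T_p$ \emph{balanced} if $\nabla F(p)=\nabla F_{\rm reg}(p)=0$. Set $w_0=w(p,p)$, $A=D^2F_{\rm reg}(p)$, $\hat\xi=w_0\xi$, and, for unit vectors $n$,
\begin{equation}\label{eq:Theta}
 \Theta(n):=\begin{cases}\hat\xi\cdot n,&\beta<3,\\[1mm]
 \frac14\tr A+\frac9{16}\bigl(n\cdot An-\frac12\tr A\bigr)-\frac8\pi\,\hat\xi\cdot n,&\beta=3.\end{cases}
\end{equation}

\begin{lemma}[Opening a point source into a circle]\label{lem:circle}
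Let $T_p$ be balanced. For small $\eta$ there are a source $T_\eta:f\mapsto\int_{\partial B_\eta(p)}(\sigma f+\tau\partial_nf)$, with $\sigma,\tau$ smooth, and a smooth function $g_\eta$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $T_\eta$ has the same mass as $T_p$, $|\ip{T_\eta-T_p}f|\le C\eta\|f\|_{C^2}$, and $g_\eta\to0$ in $C^6_{\rm loc}(\HH)$;
\item $F^\eta:=F+g_\eta-U(T_\eta-T_p)$ is $C^2$ near $\partial B_\eta(p)$, and $\nabla F^\eta=0$ on this circle;
\item $\eta^{3-\beta}F^\eta_{nn}(p+\eta n)\to c\,\Theta(n)$ uniformly in $n$, where $c\ne0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. There and below we use the following standard fact, valid for $2<\beta<4$. If $S\ne0$ is a compactly supported distribution of order at most one on $\R^2$ that annihilates affine functions, then
\begin{equation}\label{eq:cpd}
 \ip S{|\cdot|^\beta*S}=c_\beta\int|\widehat S(k)|^2|k|^{-2-\beta}\dd k>0.
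\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:back}]
\step{Step 1: a flat disc.}
Fix $\omega\in\cT$ and $p_0\in\HH$. Let $\mathcal J$ be the span of the derivatives of $\delta_{p_0}$ of orders $1$ to $6$. By Lemma~\ref{lem:anti} there are distinct $p_1,\dots,p_L\in\HH\setminus\{p_0\}$ such that no nonzero $S\in\mathcal J$ has $US(p_j)=0$ for all $j\ge1$. We may take $p_1$ so close to $p_0$ that $B(p_0,p_1)$ is invertible.

Let $T$ range over linear combinations of point masses at $p_1,\dots,p_L$ and on the axis. We claim that $\ip T1$, the vectors $\nabla UT(p_j)$ for $j\ge1$, and the derivatives of $UT$ at $p_0$ of orders $1$ to $6$ can be prescribed freely. A linear relation among them gives a function
\[
 c+\sum_{j\ge1}\xi_j\cdot\nabla_1U(p_j,p')+US(p'),\qquad S\in\mathcal J,
\]
that vanishes on the axis and at $p_1,\dots,p_L$. For $p'=(0,z)$, the term belonging to $p_j=(r_j,z_j)$, $j\ge0$, is a rational function of $z$ times $(r_j^2+(z-z_j)^2)^{q/2}$. Analytic continuation around $z_j+ir_j$ shows that each term vanishes separately on the axis. Thus $\xi_j=0$ and $c=0$, and then $S=0$ by the choice of the points. This proves the claim.

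Choose $T$ with the mass of $\omega$ such that $\nabla F(p_j)=0$ for $j\ge1$ and $F-F(p_0)=O(|p-p_0|^7)$. When cut off to a disc of radius $\eta$, the function $F-F(p_0)$ has $C^6$ norm $O(\eta)$. Subtracting it from $V$ makes $F$ constant on a small disc $D$.

From now on we replace pieces of $T$, one at a time, by sources of the same mass. The potential of the difference will tend to zero in $C^\infty$ near $D$ and near all other pieces. Adding a cutoff of this potential to $V$, we leave $F$ exactly unchanged in those regions. We do this each time without further mention.

\step{Step 2: removing the masses on the axis.}
Replace a mass $\mu$ at $(0,z)$ by a point source $(\mu,\xi)$ at $p=(r,z)$, with $r\to0$. Let $F_1$ be the smooth function obtained from $F$ by omitting that mass. The new source is balanced if
\[
 B(p,p)\xi=\nabla F_1(p)-\mu\nabla_1U(p,p).
\]
By homogeneity, $\xi=O(r^{2-q}+r)\to0$, so the replacement is admissible. Now $T$ is a finite sum of balanced point sources in $\HH$. We keep $p_1$ among them even if its source is zero.

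\step{Step 3: making each $\Theta$ take both signs.}
If $\beta<3$, change $\xi$ slightly so that $\xi\ne0$, and restore the balance by adding to $V$ a small function that is linear near $p$.

Let $\beta=3$, and let $y_1,\dots,y_4$ be the points $(\pm1,0)$, $(0,\pm1)$. Replace $T_p$ by the source $T'$ consisting of
\[
 \text{the mass }-\frac{4\Lambda}{w_0\ell}\text{ at }p,\qquad
 \text{the point sources }\Bigl(\frac\mu4+\frac\Lambda{w_0\ell},\frac{\hat\xi_k}{w_0}\Bigr)\text{ at }p+\ell y_k,\qquad \sum_k\hat\xi_k=\hat\xi.
\]
Near $p$, add $U_0(T'-T_p)+\ell\,b\cdot(\cdot-p)$ to $V$, where $b\in\R^2$. The difference $T'-T_p$ annihilates affine functions. So for fixed $\Lambda$ and bounded $(\hat\xi_k,b)$, all corrections are $O(\ell)$.

The four balance conditions are linear in $(\hat\xi_k,b)$. After division by $\ell$ they converge, as $\ell\to0$, to
\[
 Ay_j+b+\nabla\Bigl[\Lambda\Bigl(\sum_k|y-y_k|^3-4|y|^3\Bigr)-\sum_k\hat\xi_k\cdot\nabla|y-y_k|^3\Bigr]_{y=y_j}=0.
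\]
With the constraint on $\sum\hat\xi_k$ this is a square system. It is invertible, as one sees by pairing the homogeneous equations with $\hat\xi_j$ and using \eqref{eq:cpd}. Hence the four sources can be balanced for small $\ell$.

Let $\ell\to0$ and then $\Lambda\to\infty$. The data $(A,\hat\xi)$ of the new sources, divided by $\Lambda$, converge to those of the solution with $\Lambda=1$, $A=0$ and $\hat\xi=0$. By symmetry that solution has $b=0$ and $\hat\xi_k=ay_k$. The balance at $y_1=(1,0)$ reads $6\sqrt2+(12+3\sqrt2)a=0$, so $a=(2-4\sqrt2)/7$. The Hessian at $y_1$ of the terms centered at the other four points is diagonal, with entries
\[
 9\sqrt2-12+\Bigl(6+\frac3{\sqrt2}\Bigr)a=6\sqrt2-12,\qquad
 9\sqrt2-6+\Bigl(3+\frac{15}{\sqrt2}\Bigr)a=\frac{66\sqrt2-96}7.
\]
For $n=(\cos\vartheta,\sin\vartheta)$, formula \eqref{eq:Theta} gives
\[
 \Theta=-0.974-0.882\cos2\vartheta+1.330\cos\vartheta,
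\]
with each coefficient accurate to $10^{-3}$. This exceeds $0.12$ at $\vartheta=\pi/3$ and is negative at $\vartheta=\pi$. The other three points are symmetric. Fix $\Lambda$ large and $\ell$ small. Finally, mollify the negative mass at $p$ and transfer it, with the opposite sign, to $\omega$.

\step{Step 4: circles and their parametrizations.}
Apply Lemma~\ref{lem:circle} to each point source. We obtain small circles on which $\nabla F=0$, $\widetilde w>0$, and $F_{nn}$ takes both signs. One of them, which we number first, is as close to $p_1$ as we wish. This gives the invertibility in (a) for any parametrization.

On each circle choose a zero of $F_{nn}$ and a smooth positive probability density $\rho_j$. Let $\gamma_j$ be a parametrization with $|\gamma_j'|=1/\rho_j$. By \eqref{eq:chi}, $\chi_{\gamma_j}$ is a positive function times $h-\frac\beta2(\log\rho_j)'$. Here the prime is the arclength derivative, and $h$ is smooth and independent of $\rho_j$. So we can choose $\rho_j$ near the selected zero to make $\chi_{\gamma_j}$ vanish simply there, while placing enough of its mass in $\{F_{nn}>0\}$ that $\int F_{nn}\rho_j>0$.

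\step{Step 5: making the source positive.}
On each circle take $C>\max|\tau|$ and replace the term $\tau\partial_nf(p)$ in $T_\eta$ by
\[
 \frac{C-\tau}{2h}\bigl(f(p)-f(p+hn)\bigr)+\frac{C+\tau}{2h}\bigl(f(p)-f(p-hn)\bigr),\qquad h\downarrow0.
\]
The resulting source $T^h$ is a measure that is nonpositive off the original circles. Thus $\nu=\Lambda\sum_j\rho_j-T^h\ge0$ for large $\Lambda$. Let $\nu'$ be a fine mollification of $\nu$ in the normal variable, and replace $T^h$ by $\Lambda\sum_j\rho_j-\nu'$.

In both replacements, the restriction of $\nabla F$ to each circle converges in $C^6$, and that of $D^2F$ converges uniformly. Indeed, in polar coordinates $|p-p'|$ depends on the angles only through their difference, so angular derivatives fall on smooth factors. Moreover, the third derivatives of $|y|^\beta$ are $O(|y|^{\beta-3})$, which is uniformly integrable along circles. A small addition to $V$ therefore restores $\nabla F=0$ on the circles and $F_{nn}=0$ at the selected points, and preserves $\int F_{nn}\rho_j>0$. Transfer $\nu'$ to $\omega$ and divide all masses by $\Lambda$.
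\end{proof}

\section{Rotating chains of rings}\label{sec:chains}

We use Navot's extension of the Euler--Maclaurin formula \cite{Navot,LN}. Let $f$ be $1$-periodic and smooth off $\mathbb Z$, with $f=f_0+|s|^\lambda f_1$ near $0$, where $\lambda>0$ and $f_0,f_1$ are smooth. Then, uniformly in smooth compact families,
\begin{equation}\label{eq:navot}
 \frac1N\sum_{l=0}^{N-1}f(l/N)-\int_\T f\ \sim\sum_{k\ge0\text{ even}}\frac{2\zeta(-\lambda-k)f_1^{(k)}(0)}{k!\,N^{1+\lambda+k}}.
\end{equation}

Let $N$ be large, $\eps=N^{-10}$ and $v(\alpha)=(\cos2\pi\alpha,\sin2\pi\alpha)$. For $j\ge2$ let $B_j=\iint B(\gamma_j,\gamma_1)$, which is nonzero because its $zz$ entry is negative. Let $v_j$ be a periodic primitive of $B_jv$. For parameters $b=(b_j)\in[-1,1]^{J-1}$ put
\[
 Z_1=\eps v,\qquad Z_j=\eps^2b_jv_j\ \ (j\ge2),\qquad \tilde\gamma_j(\theta)=\gamma_j(\theta)+Z_j(N\theta).
\]
The \emph{tracks} $\tilde\gamma_j$ converge to $\gamma_j$ in $C^8$. The \emph{heavy rings}, each of mass $1/N$, are
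\[
 x_i(\alpha)=\tilde\gamma_j\Bigl(\frac{\alpha+l}N\Bigr),\qquad i=(j,l),\quad 0\le l<N.
\]
They are permuted when the phase $\alpha$ increases by one. Their potential and its phase derivative are
\[
 G_\alpha=\frac1N\sum_iU(\cdot,x_i(\alpha)),\qquad H_\alpha=\partial_\alpha G_\alpha.
\]

\begin{lemma}[Estimates for the chains]\label{lem:chain}
The following hold as $N\to\infty$, uniformly in $b$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item In every $C^k(D\times\T)$, $G_\alpha=\bar G+\eps\,v(\alpha)\cdot Q+O(\eps^2)$, where $Q=\int\nabla_2U(\cdot,\gamma_1)$.
\item $\nabla(V-G_{N\theta})(\tilde\gamma_j(\theta))\to0$ in $C^6(\T)$, and $D^2(V-G_{N\theta})(\tilde\gamma_j(\theta))\to F_{nn}\,n\otimes n$ uniformly.
\item The tangential and normal components of $N\nabla H_{N\theta}(\tilde\gamma_j(\theta))$ along the track are
\[
 -\bigl(a_j(\theta)+o(1)\bigr)N^{1-\beta}\quad\text{and}\quad-\bigl(c\,\chi_{\gamma_j}(\theta)+o(1)\bigr)N^{-1-\beta},\qquad a_j>0,\ c>0.
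\]
\item The circulations $C_j=\int_\T\nabla G_{N\theta}(\tilde\gamma_j)\cdot\tilde\gamma_j'\dd\theta$, $j\ge2$, vanish at some interior point $b=b^0$, and their Jacobian in $b$ is invertible there.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth periodic integrands the error in \eqref{eq:navot} is $O(N^{-\infty})$. With Taylor's formula this gives (i).

First omit the translations $Z_k$. Then $\nabla G_{N\theta}(\gamma_j(\theta))$ is the trapezoidal sum of
\[
 f(s)=\sum_k\nabla_1U(\gamma_j(\theta),\gamma_k(\theta+s)),
\]
and $N\nabla H_{N\theta}(\gamma_j(\theta))$ is the trapezoidal sum of $f'$, whose integral is zero. Formula \eqref{eq:navot} applies with $\lambda=\beta-2$ to $f$, to its $\theta$-derivatives and to $f'$. Together with Proposition~\ref{prop:back}(b) and the continuity of $D^2U$, this gives (ii).

The singular part of the tangential component of $f$ is $\beta w|\gamma_j'|^{\beta-1}|s|^{\beta-2}(s+O(s^2))$. By \eqref{eq:normal} and \eqref{eq:chi}, that of the normal component is $-|s|^\beta(\text{const}+\chi_{\gamma_j}s+O(s^2))$. Since $\zeta(2-\beta)<0<\zeta(-\beta)$, we obtain (iii), with $c=2(\beta+1)\zeta(-\beta)$.

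Each $Z_k$ translates a whole chain and leaves its internal distances unchanged. The sums are therefore smooth in $(\theta,Z_1,\dots,Z_J)$, uniformly in $N$. Restoring the translations produces errors $O(N^6\eps)$ in (ii) and $O(N\eps)$ in (iii), which are harmless.

For (iv), write $C_j=\sum_{l}\int_0^1\nabla G_\alpha(x_{(j,l)})\cdot x_{(j,l)}'\dd\alpha$. The interaction of chain $j$ with itself contributes the derivative of a periodic function. With $I_{jk}(Z,Z')=\iint U(\gamma_j+Z,\gamma_k+Z')$ we get, in $C^1$ with respect to $b$,
\[
 \frac{C_j}N=\sum_{k\ne j}\int_\T\nabla_1I_{jk}(Z_j,Z_k)\cdot Z_j'\dd\alpha+O(N^{-\infty})
 =\eps^3\Bigl(b_j\int_\T|B_jv|^2\dd\alpha+O(\eps)\Bigr).
\]
In the last step we subtracted the exact derivative $\nabla_1I_{jk}(Z_j,0)\cdot Z_j'$. The inverse function theorem gives (iv).
\end{proof}

\section{A degenerate loop of equilibria}\label{sec:light}

Take $b=b^0$ and $N$ large. Let $\cP_\alpha$ be the space of potentials
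\[
 P=\sum_i\bigl(\xi_i\cdot\nabla_2+S_i:D_2^2\bigr)U(\cdot,x_i(\alpha)),\qquad \xi_i\in\R^2,\quad S_i=S_i^{\mathsf T}\in\R^{2\times2}.
\]
By Lemma~\ref{lem:anti}, $P$ determines its coefficients. These spaces form a smooth bundle over $\T$, and $H_\alpha\in\cP_\alpha$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $P$ be an element of $\cP_\alpha$ plus the potential of a point source in $D$. If $\mathrm dP\wedge\mathrm dH_\alpha=0$ on a nonempty open set, then $P\in\R H_\alpha$, and the point source is zero.
\end{lemma}

\begin{proof}
Write $H=H_\alpha$. By analyticity, $\mathrm dP\wedge\mathrm dH=0$ away from the sources. Fix a heavy ring $x_i$ and put $y=p-x_i$. By Lemma~\ref{lem:chain}(iii), $\nabla H(x_i)\ne0$. As $P$ is continuous and $H$ is $C^1$, we have $P=\Phi(H)$ near $x_i$. Reading $\Phi$ on a transversal segment that avoids $x_i$ shows that it is analytic near $H(x_i)$. Subtract a multiple of $H$ from $P$ so that $\Phi'(H(x_i))=0$.

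By \eqref{eq:U}, $H=H_0+h+O(|y|^\beta)$, where $H_0$ is analytic and $h=(a\cdot y)|y|^{\beta-2}$, with $a$ a nonzero multiple of $x_i'(\alpha)\ne0$. Hence
\[
 P-\Phi(H_0)=O(|y|^\beta).
\]
The leading singular term of $P$, a multiple of $S_i:D^2|y|^\beta$, must therefore be a polynomial. It is even and homogeneous of degree $\beta-2\in(0,1]$, so it vanishes, which forces $S_i=0$. The next term, a multiple of $(\xi_i\cdot y)|y|^{\beta-2}$, must also be a polynomial, so $\xi_i=0$. Thus $P$ is analytic near $x_i$.

Suppose that $\Phi-\Phi(H(x_i))$ vanishes to a finite order $k$. Then the analytic function $P-\Phi(H_0)$ has as its leading term a nonzero multiple of $(\nabla H(x_i)\cdot y)^{k-1}h$, which is not a polynomial. So $\Phi$ is constant, and Lemma~\ref{lem:anti} concludes the proof.
\end{proof}

\subsection*{Paths for the light rings}

By Proposition~\ref{prop:back}(a), $Q$ is an analytic coordinate system near $p_0$. Fix a small $R_0>0$, independent of $N$. For $R\in[R_0,2R_0]$ and $c\in\R^2$ with $|c|\le R_0/10$, define $Y=Y(R,\alpha,c)\in D$ by
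\begin{equation}\label{eq:Y}
 v(\alpha)\cdot\bigl(Q(Y)-Q(p_0)-c\bigr)=R,\qquad H_\alpha(Y)=\eps\,v'(\alpha)\cdot\bigl(Q(p_0)+c\bigr).
\end{equation}
By Lemma~\ref{lem:chain}(i), $Q(Y)=Q(p_0)+c+Rv(\alpha)+O(\eps)$ in every $C^k$. So $(R,\alpha)$ are coordinates on an annulus, and $R\mapsto Y$ is an analytic level arc of $H_\alpha$. On this annulus define
\[
 V^c(Y):=G_\alpha(Y)-\eps\,v(\alpha)\cdot\bigl(Q(p_0)+c\bigr).
\]
Then $V^c-\bar G=O(\eps)$ in $C^6$, and the second equation in \eqref{eq:Y} gives
\begin{equation}\label{eq:Vc}
 \nabla V^c(Y)=\nabla G_\alpha(Y),\qquad D^2(V^c-G_\alpha)(Y)=\nabla H_\alpha\otimes\nabla\alpha.
\end{equation}
Here $\nabla H_\alpha$ is the multiple of $\nabla\alpha$ with coefficient $\nabla H_\alpha\cdot\partial_\alpha Y=\eps(4\pi^2R+O(\eps))>0$. The matrix in \eqref{eq:Vc} is thus positive semidefinite, with kernel spanned by $\partial_RY$.

Let $I_l=(R_0+4^{-l}R_0,\,R_0+2\cdot4^{-l}R_0)$ for $l\ge1$. Choose distinct nonzero vectors $c_l\to0$, lying alternately on the two coordinate axes. Take them so small that the annuli $Y(\overline{I_l},\T,c_l)$ have disjoint neighborhoods, and that $V^{c_l}-V^0$, cut off to the $l$-th neighborhood, has $C^6$ norm at most $2^{-l}\eps$. Recall that $V-\bar G$ is constant on $D$. So an addition of size $O(\eps)$ makes $V-V^{c_l}$ constant on each of any finite number of these annuli.

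A \emph{site} is a pair $s=(R,c_l)$ with $R\in I_l$. Put
\[
 y_s(\alpha)=Y(R,\alpha,c_l),\qquad e_s=\partial_RY,\qquad \lambda_s^\alpha P=e_s\cdot\nabla P(y_s).
\]
Note that $\lambda_s^\alpha H_\alpha=0$. Conversely, for $P$ as in Lemma~\ref{lem:rigid},
\begin{equation}\label{eq:sites}
 \lambda_s^\alpha P=0\text{ for all sites }s\quad\Longrightarrow\quad P\in\R H_\alpha.
\end{equation}
Indeed, the numbers $v'(\alpha)\cdot c_l$ take infinitely many values. By analyticity in $R$, the form $\mathrm dP\wedge\mathrm dH_\alpha$ vanishes on infinitely many whole arcs $Y([R_0,2R_0],\alpha,c_l)$. These arcs accumulate, so it vanishes on an open set.

For a finitely supported function $k$ on the sites, put $(Lk)_s=\sum_{s'}k_{s'}\,e_s\cdot B(y_s,y_{s'})e_{s'}$. Call $k$ a \emph{relation at $\alpha$} if $\sum_sk_s\lambda_s^\alpha=0$ on $\cP_\alpha$.

\begin{lemma}[A motion invisible to the chains]\label{lem:k}
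There are a finite set $\cA$ of sites and smooth nowhere vanishing functions $k_a:\T\to\R$, $a\in\cA$, with the following properties. For every $\alpha$, the common kernel of the $\lambda_a^\alpha$ in $\cP_\alpha$ is $\R H_\alpha$, and $k(\alpha)$ is a relation at $\alpha$. Moreover,
\begin{equation}\label{eq:k}
 \int_\T\frac{(Lk)_a}{k_a|e_a|^2}\dd\alpha>0\qquad(a\in\cA).
\end{equation}
\end{lemma}

\begin{proof}
Work first at $\alpha=0$, and let $s$ lie in the closure of the set of sites. With $P_s=e_s\cdot\nabla_2U(\cdot,y_s)$ we have $(Lk)_s=\sum_{s'}k_{s'}\lambda^0_{s'}P_s$. If this vanished for every relation, there would be $P\in\cP_0$ with $\lambda^0_{s'}(P_s-P)=0$ for all sites $s'$. This contradicts \eqref{eq:sites}. By compactness, there are finitely many relations at $0$ such that, at every site $s$, one of them has $(Lk)_s\ne0$.

By \eqref{eq:sites} and compactness of $\T$, there is a finite set $\mathcal S$ of sites whose functionals have common kernel $\R H_\alpha$ for every $\alpha$. Enlarge it to contain the supports of the relations just found. The relations supported in $\mathcal S$ form a smooth vector bundle over $\T$. A generic combination of our relations has $(Lk)_s\ne0$ for all $s\in\mathcal S$. Extend it to a smooth section and multiply by $\sin2\pi\alpha$. We obtain a section $\tilde k$ for which each function $h_s=(L\tilde k)_s/|e_s|^2$ takes both signs.

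Replace each $s\in\mathcal S$ by four coincident copies, with amplitudes
\[
 (C+\tilde k_s)\vartheta,\qquad(C+\tilde k_s)(1-\vartheta),\qquad-C\tilde\vartheta,\qquad-C(1-\tilde\vartheta).
\]
Here $C>\max|\tilde k_s|$, and $\vartheta,\tilde\vartheta:\T\to(0,1)$ are smooth. The amplitudes sum to $\tilde k_s$, so we still have a relation, and $h_s$ is unchanged. Let $\vartheta=1/2$ on $\{h_s\le0\}$, and let it be very close to $0$ on one interval of $\{h_s>0\}$ and very close to $1$ on another. Then \eqref{eq:k} holds for the first two copies. Choose $\tilde\vartheta$ in the same way using $-h_s$.

Finally, separate the copies by small changes of $R$, and project the amplitudes orthogonally onto the new space of relations. The rank is constant and $B$ is continuous, so the strict inequalities persist.
\end{proof}

\subsection*{The loop}

We now place a \emph{light ring} of small mass $m$ near each $y_a$, $a\in\cA$. For given positions of these rings, the potential of all the rings is
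\[
 \Psi=G_\alpha+m\sum_aU(\cdot,y_a).
\]
We write $O(\delta^\infty)$ for a smooth function of $(\delta,\alpha)$ that vanishes to infinite order at $\delta=0$.

\begin{proposition}[Loop of equilibria]\label{prop:loop}
For suitable $N$, $b$ and $m>0$ there are $\omega\in\cT$ of mass $J+m|\cA|$ and smooth embeddings $y_a:(-\delta_0,\delta_0)\times\T\to D$ with disjoint images such that the following holds. Let $A_i(\alpha)$ and $A_a(\alpha)$ be the Hessians of $V-\Psi$ at the heavy and light rings when $\delta=0$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item In the configuration $(x_i(\alpha),y_a(\delta,\alpha))$, $\nabla(V-\Psi)=O(\delta^\infty)$ at every ring, and $D^2(V-\Psi)(x_i)=A_i+O(\delta^\infty)$.
\item For each $\alpha$, the map $(y_a)_a\mapsto(\nabla\Psi(x_i),D^2\Psi(x_i))_i$ is a submersion at $(y_a(0,\alpha))_a$.
\item $\int_0^1\lambda_{\min}(A_a)\dd\alpha>0$ for every $a$, and $\int_0^N\tr A_i\dd\alpha>0$ for every $i$.
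\item Each $A_i(\alpha)$ has a negative eigenvalue for all $\alpha$, and is a multiple of the identity for some $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from the potential of Proposition~\ref{prop:back}. The total addition to $V$ below tends to zero in $C^6$ when first $m\to0$ and then $N\to\infty$. One application of Lemma~\ref{lem:open} realizes it and adjusts the mass.

\step{Step 1: vanishing circulations.}
Let light ring $a$ run along the loop $y_a(\alpha)+t_a\nabla H_\alpha(y_a(\alpha))$, where $t_a\in\R$ and these functions are those defined for $b=b^0$. Let $C_j$ and $C_a$ be the circulations of $\nabla\Psi$ along the tracks and along these loops, with $\Psi$ evaluated at the corresponding phase. They are smooth in $(b,t,m)$.

For $m=0$ the $C_j$ do not depend on $t$, and $C_a$ is the integral of $-H_\alpha$ along the loop. At $(b^0,0,0)$ we have $C_a=0$ by \eqref{eq:Vc}, and $\partial C_a/\partial t_a=-\int|\nabla H_\alpha(y_a)|^2\dd\alpha<0$. By Lemma~\ref{lem:chain}(iv) and the implicit function theorem, there are $b(m)$ and $t(m)$ for which all circulations except possibly $C_1$ vanish. But $N^{-1}\sum_jC_j+m\sum_aC_a$ is the change of the total interaction energy over one period, which is zero. So $C_1=0$ too. Denote the resulting loops by $y_a(0,\alpha)$.

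\step{Step 2: the parameter $\delta$.}
Write $\xi_a=\partial_\delta y_a$ and $y_a'=\partial_\alpha y_a$, and consider the equations
\begin{align}
 \xi_a\cdot\nabla H_\alpha(y_a)+m\sum_{a'}\bigl[\xi_a\cdot B(y_a,y_{a'})y_{a'}'-y_a'\cdot B(y_a,y_{a'})\xi_{a'}\bigr]&=0\qquad(a\in\cA),\label{eq:closed}\\
 \sum_a\xi_a\cdot\nabla P(y_a)&=0\qquad(P\in\cP_\alpha).\label{eq:invisible}
\end{align}
The first says that the one-form $\varpi_a=\nabla\Psi(y_a)\cdot\mathrm dy_a$ in the variables $(\delta,\alpha)$ is closed. The second says that $\nabla\Psi(x_i)$ and $D^2\Psi(x_i)$ do not depend on $\delta$.

These equations are linear in $\xi$. They always have one redundancy: by symmetry of $U$, the sum of \eqref{eq:closed} over $a$ is \eqref{eq:invisible} for $P=H_\alpha$. On the loops with $m=0$ there is no other. Indeed, if $\nabla P(y_a)$ is parallel to $\nabla H_\alpha(y_a)\ne0$ for all $a$, then $\lambda_a^\alpha P=0$ for all $a$, so $P\in\R H_\alpha$. The rank is therefore locally constant, and the orthogonal projection $\Pi$ onto the solution space is smooth in $(\alpha,y,y',m)$.

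The equation
\[
 \partial_\delta y=\Pi(\alpha,y,\partial_\alpha y,m)\,(k_ae_a)_a
\]
determines recursively a formal power series in $\delta$, starting from $y(0,\alpha)$. Its coefficients are smooth in $(\alpha,m)$, including at $m=0$. By Borel's lemma there are smooth maps $y_a(\delta,\alpha)$ satisfying \eqref{eq:closed} and \eqref{eq:invisible} up to $O(\delta^\infty)$. At $\delta=0$ we have $\xi_a=k_ae_a+O(m)$, which is transverse to the loop. Hence the $y_a$ are embeddings with disjoint images for small $\delta_0$.

The rank argument also shows that no nonzero $P\in\cP_\alpha$ has $\nabla P(y_a)=0$ for all $a$, when $m$ is small. This is the dual statement of (b).

\step{Step 3: the potential near the light rings.}
The form $\varpi_a$ has zero period on $\{\delta=0\}$, and $\mathrm d\varpi_a=O(\delta^\infty)$. Integrating it first in $\alpha$ and then in $\delta$ gives a smooth function $V_a$ on the annulus with $\nabla V_a(y_a)=\nabla\Psi(y_a)+O(\delta^\infty)$.

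For $m=0$, equation \eqref{eq:closed} says that $y_a$ stays on its level arc of $H_\alpha$, to infinite order in $\delta$. By \eqref{eq:Vc}, $V_a$ then agrees to infinite order with the corresponding $V^{c_l}$, up to a constant that we take to be zero. So each derivative of $V_a-V^{c_l}$ along the loop tends to zero with $m$.

First make $V-V^{c_l}$ constant on each annulus in use, at cost $O(\eps)$. Then add a function with the same infinite jet as $V_a-V^{c_l}$ along each loop. Its $C^6$ norm can be made to tend to zero with $m$: use a fixed cutoff for the normal Taylor polynomial of degree six, and a sufficiently thin cutoff for the remainder. This gives (a) at the light rings.

Differentiating (a) in $\delta$ gives $A_a\xi_a=m\sum_{a'}B(y_a,y_{a'})\xi_{a'}$. As $m\to0$, $A_a$ tends to the rank-one matrix in \eqref{eq:Vc}, which has a spectral gap. Therefore
\[
 \lambda_{\min}(A_a)=\frac{\xi_a\cdot A_a\xi_a}{|\xi_a|^2}+O(m^2)=m\,\frac{(Lk)_a}{k_a|e_a|^2}+O(m^2),
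\]
and \eqref{eq:k} gives the first part of (c).

\step{Step 4: the potential near the heavy rings.}
Along each track, $\nabla\Psi-\nabla V$ has zero circulation and is small in $C^6$, by Lemma~\ref{lem:chain}(ii). Add to $V$ a function with this gradient on the track. Together with \eqref{eq:invisible}, this completes (a).

By Lemma~\ref{lem:chain}(ii), $A_i$ is uniformly close to $F_{nn}\,n\otimes n$, so Proposition~\ref{prop:back}(b) gives the second part of (c). Differentiating the balance along the track yields
\[
 A_i\,\tilde\gamma_j'=N\nabla H_\alpha(x_i)+O_N(m).
\]
By Lemma~\ref{lem:chain}(iii), the tangential diagonal entry of $A_i$ is negative, and the off-diagonal entry vanishes at a point of the track within $o(1)$ of $\theta_j$. At that point both diagonal entries are $o(1)$, since $F_{nn}(\gamma_j(\theta_j))=0$. Adding a small multiple of the squared distance to the track, cut off near the track, makes them equal. This addition preserves the properties already obtained. Every ring of the chain passes through that point, so (d) follows.
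\end{proof}

\section{A spiralling solution of the ring system}\label{sec:spiral}

From now on the objects of Proposition~\ref{prop:loop} are fixed. Label all rings, heavy or light, by $\nu$, with masses $m_\nu$. The ring system is
\begin{equation}\label{eq:ode}
 \dot z_\nu=-\nabla V(z_\nu)+\sum_{\nu'}m_{\nu'}\nabla_1U(z_\nu,z_{\nu'}).
\end{equation}
To first order, the offset $y$ of a test particle from $z_\nu$ solves $\dot y=-\widehat A_\nu(t)y$, where $\widehat A_\nu=D^2(V-\Psi)(z_\nu)$. Let $M_\nu(t,s)$ be the propagator of this equation.

Choose a smooth nondecreasing function $\alpha(u)$ with $\alpha(u+1)=\alpha(u)+1$ that pauses, on a short interval, at each phase given by Proposition~\ref{prop:loop}(d). Take it so close to the identity that the means of $\lambda_{\min}(A_a(\alpha(u)))$ and $\frac12\tr A_i(\alpha(u))$ all exceed some $\kappa>0$. For a large $u_0$, relate $u$ to time by
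\[
 t=\int_{u_0}^ue^{\sqrt{u'}}\dd u'.
\]
Then $e^{\sqrt u}=o(t)$. If $f(u)$ is continuous and periodic with mean $\bar f$, integration by parts gives
\begin{equation}\label{eq:avg}
 \Bigl|\int_s^tf\dd t'-\bar f\,(t-s)\Bigr|\le Ce^{\sqrt{u(t)}},\qquad0\le s\le t.
\end{equation}
Call a function of $u$ \emph{negligible} if it and all its derivatives are $O(u^{-k})$ for every $k$.

\begin{proposition}[An attracting spiral]\label{prop:spiral}
After a small addition to $V$, supported in $D$ and vanishing to infinite order on the loops $y_a(0,\cdot)$, system \eqref{eq:ode} has a solution
\[
 z_i=x_i(\alpha(u)),\qquad z_a=y_a(1/u,\alpha(u))+\text{negligible}.
\]
For every ring and every $\eps'>0$,
\begin{equation}\label{eq:temper}
 \|M_\nu(t,s)\|\le C_{\eps'}\,e^{-\kappa(t-s)+\eps't},\qquad0\le s\le t.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: exchanging directions.}
Fix a heavy ring $i$. We construct a negligible symmetric traceless matrix $S_i(u)$, with bounds independent of $u_0$, such that the propagator of $\dot y=-(A_i+S_i)y$ satisfies \eqref{eq:temper}.

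In each $u$-period of length $N$ there is a pause during which $A_i$ is scalar. On the $k$-th such pause after $u_0$ set
\[
 S_i=e^{-\sqrt u}\bigl(\chi_1(u)\Sigma_{k,1}+\chi_2(u)\Sigma_{k,2}\bigr),
\]
and set $S_i=0$ elsewhere. Here $\chi_1,\chi_2$ are fixed consecutive bumps of integral one, repeated periodically, and $\Sigma_{k,1},\Sigma_{k,2}$ are symmetric and traceless. The propagator across the pause is a scalar times $R_k=e^{-\Sigma_{k,2}}e^{-\Sigma_{k,1}}$. The positive matrices $\bigl(\begin{smallmatrix}1&s\\ s&1+s^2\end{smallmatrix}\bigr)$ with $|s|\le1$ have determinant one and turn the first axis by any angle up to $\pi/4$. So $R_k$ can send any given line to any other, with $\Sigma_{k,1},\Sigma_{k,2}$ bounded by an absolute constant.

Normalize all propagators to have determinant one. Let $P_k$ be the one from time $0$ to the start of pause $k$, and $L_k$ the one between pauses $k$ and $k+1$. Then $P_{k+1}=L_kR_kP_k$. Choose $R_k$ to send the long axis of the ellipse $P_k(\{|y|\le1\})$ to the direction most contracted by $L_k$. In singular bases, the entry of $P_{k+1}$ of size $\|L_k\|\|P_k\|$ then vanishes, so
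\[
 \|P_{k+1}\|\le C\max\Bigl\{\frac{\|P_k\|}{\|L_k\|},\frac{\|L_k\|}{\|P_k\|}\Bigr\}\le C\max\{\|P_k\|,\|L_k\|\}.
\]
One period lasts a time $O(e^{\sqrt u})$, so $\log\|L_k\|\le Ce^{\sqrt u}$. By induction, the normalized propagator from $0$ to $t$ has norm at most $\exp(Ce^{\sqrt u}+Cu)=e^{o(t)}$. Its inverse has the same norm. The scalar factor between times $s$ and $t$ is $\exp(-\frac12\int_s^t\tr A_i)$, and \eqref{eq:avg} gives the claim.

\step{Step 2: steering the heavy rings.}
Put $z_i=x_i(\alpha(u))$. We require of the light positions that, for all $i$,
\[
 \nabla\Psi(z_i)=\nabla V(z_i)+e^{-\sqrt u}\partial_uz_i,\qquad D^2\Psi(z_i)=D^2V(z_i)-A_i-S_i.
\]
By Proposition~\ref{prop:loop}(a), the positions $y_a(1/u,\alpha(u))$ satisfy these equations up to negligible errors. By (b) and the implicit function theorem, a negligible correction gives exact solutions $z_a(u)$ for $u\ge u_0-1$. The heavy rings now solve \eqref{eq:ode} and satisfy \eqref{eq:temper}. By (a) again, the light rings solve \eqref{eq:ode} up to negligible residual forces.

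\step{Step 3: storing a force in $V$.}
Write $z_a(u)=y_a(\hat\delta(u),\hat\alpha(u))$, where $\hat\delta-1/u$ and $\hat\alpha-\alpha(u)$ are negligible. Since $\hat\delta$ is strictly decreasing for large $u$, the map
\[
 \Xi_a(u,s)=y_a\bigl(\hat\delta(u),\hat\alpha(u)+s\bigr),\qquad u>u_0-1,\quad|s|<1/4,
\]
is a diffeomorphism onto a spiral strip. Each derivative of its inverse grows at most polynomially in $u$. Let $\chi(u,s)$ be a product cutoff supported in this parameter domain and equal to one on the \emph{core} $\{u\ge u_0-1/2,\ |s|\le1/8\}$. For a negligible vector function $f(u)$ define
\begin{equation}\label{eq:write}
 g_a[f]\bigl(\Xi_a(u,s)\bigr)=\chi(u,s)\Bigl(\int_u^\infty f\cdot\partial_uz_a\dd u'-s\,f(u)\cdot\partial_s\Xi_a(u,0)\Bigr),
\end{equation}
and $g_a[f]=0$ off the strip. Then $-\nabla g_a[f](z_a(u))=f(u)$ for $u\ge u_0$. All derivatives of $g_a[f]$ tend to zero faster than any power of $u$ as the strip approaches the loop $\{\delta=0\}$. So $g_a[f]$ is smooth and vanishes to infinite order on that loop.

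Apply this to the residual forces of Step~2. The resulting functions are small in $C^6$ when $u_0$ is large, and adding them to $V$ makes $z$ an exact solution. Finally, $\widehat A_a(t)=A_a(\alpha(u))+o(1)$. The bound $\|M_a(t,s)\|\le\exp(-\int_s^t\lambda_{\min}(\widehat A_a))$ and \eqref{eq:avg} give \eqref{eq:temper} for the light rings.
\end{proof}

\section{Nonconvergence from a smooth density}\label{sec:smooth}

The trajectory $z$ may be unstable within the ring system. We correct the deviations caused by thickening the rings with further forces of the form \eqref{eq:write}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: linear control.}
Let $\dot e=\mathbf A(t)e$ be the linearization of \eqref{eq:ode} along $z$, and split $e=(e_h,e_l)$ into heavy and light components. The matrix $\mathbf A$ is bounded together with all its time derivatives. By Proposition~\ref{prop:loop}(b), for large $u_0$ the block $\mathbf A_{hl}$ has a right inverse $\mathbf A_{hl}^\dagger$ with the same property.

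Given an integer $k\ge0$ and a value $e(k)$, let $e^*$ be the solution of the linearized equation with that value at time $k$. Let $\vartheta$ be a translate of a fixed smooth function, equal to $1$ for $t\le k+1/4$ and to $0$ for $t\ge k+3/4$. Set
\[
 \bar e_h=\vartheta e_h^*,\qquad\bar e_l=\vartheta e_l^*+\dot\vartheta\,\mathbf A_{hl}^\dagger e_h^*.
\]
Then $\bar e(k)=e(k)$, $\bar e(k+1)=0$, and $\dot{\bar e}=\mathbf A\bar e+(0,f^k)$. The force $f^k$ is supported in $[k+1/4,k+3/4]$, and $\|f^k\|_{C^j}\le C_j|e(k)|$. Regard it as a function of $u$ and put $g^k=\sum_ag_a[f^k_a]$. Since $u+e^{\sqrt u}\le C(t+2)$,
\begin{equation}\label{eq:gk}
 \|g^k\|_{C^j}\le C_j(k+2)^{C_j}|e(k)|.
\end{equation}
In the core of each strip, $\nabla g^k$ vanishes unless $t(u)\in[k+1/4,k+3/4]$. Consequently there are $c,C>0$ such that
\begin{equation}\label{eq:local}
 \nabla g^{k'}(p)=0\quad\text{if}\quad k'\ne k,\quad t\in[k,k+1],\quad|p-z_\nu(t)|\le c(t+2)^{-C}.
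\end{equation}

\step{Step 2: thickening the rings.}
Let $\phi_0=\sum_\nu m_\nu\phi^\nu$, where $\phi^\nu$ is a smooth probability density on $\HH$ supported within distance $\eta$ of $z_\nu(0)$. Define the flow $X_t$ and $\phi_t=(X_t)_\#\phi_0$ successively on the intervals $[k,k+1]$ by
\[
 \dot X_t=-\nabla\bigl(V+g^k-U\phi_t\bigr)(X_t).
\]
Here $g^k$ is built from the value $e(k)$ of the deviation $e_\nu(t):=X_t(z_\nu(0))-z_\nu(t)$. Since $U\in C^2$, this is a locally Lipschitz equation for the continuous map $X_t$. Let
\[
 R(t)=\max_\nu\ \sup_{|p-z_\nu(0)|\le\eta}|X_t(p)-X_t(z_\nu(0))|.
\]
We claim that, for suitable constants $K,K'$ and all small $\eta$,
\begin{equation}\label{eq:boot}
 R(t)\le\varrho(t):=K\eta\,e^{-\kappa t/2},\qquad|e(t)|\le K'\varrho(t)\qquad(t\ge0).
\end{equation}

Assume \eqref{eq:boot} up to some time, and put $h=\beta-2\in(0,1]$. Below, $C'$ may depend on $K$ and $K'$, while the other constants do not. For $t\in[k,k+1]$, on the disc of radius $R+|e|$ about $z_\nu(t)$, the gradient of the velocity differs from $-\widehat A_\nu$ by at most
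\[
 C(R+|e|)^h+\|g^k\|_{C^2}\le C'\eta^he^{-h\kappa t/4}.
\]
Apply Duhamel's formula to $X_t(p)-X_t(z_\nu(0))$, using \eqref{eq:temper} with $\eps'=h\kappa/4$. This gives
\[
 R(t)\le C_{\eps'}\eta\,e^{-\kappa t/2}+C'\eta^h\int_0^te^{-\kappa(t-s)+h\kappa(t-s)/4}\varrho(s)\dd s
 \le\Bigl(\frac{C_{\eps'}}K+C'\eta^h\Bigr)\varrho(t).
\]
For the deviations we have, on $[k,k+1]$,
\[
 |\dot e-\mathbf Ae-(0,f^k)|\le C\bigl(R+|e|^2+\|g^k\|_{C^2}|e|\bigr)\le(C+C'\eta^h)\varrho(k).
\]
For small $\eta$, Gronwall's inequality gives $|e-\bar e|\le C_1\varrho(k)$ on this interval. In particular $|e(k+1)|\le C_1\varrho(k)$. As $e(0)=0$ and $|\bar e|\le C|e(k)|$, it follows that $|e(t)|\le C_2\varrho(t)$. Choose $K=4C_{\eps'}$ and $K'=2C_2$, and then $\eta$ small. Both inequalities in \eqref{eq:boot} improve strictly, which proves the claim.

\step{Step 3: the target.}
By \eqref{eq:gk} and \eqref{eq:boot}, the series $g=\sum_kg^k$ converges in every $C^j$, and $\|g\|_{C^6}\le C'\eta$. Add $g$ to $V$. For small $\eta$, \eqref{eq:local} and \eqref{eq:boot} show that during $[k,k+1]$ the support of $\phi_t$ feels only the term $g^k$. Thus $\phi_t$ solves the equation with this single time-independent potential.

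To obtain the mass ratio $M$, add to $\omega$ a fixed smooth radial bump of mass $(M-1)\sum m_\nu$, dilated by a large factor $\Lambda$. On any fixed ball its potential is a constant plus $O(\Lambda^{q-2})$ in $C^6$. We cancel the latter term by Lemma~\ref{lem:open}. Finally, divide $\omega$ and $\phi$ by $\sum m_\nu$ and rescale time.

Lifted to $\R^d$, $\phi_0$ is a smooth compactly supported probability density. Each $\phi_t$ is a mixture of rings from a fixed compact subset of $\HH$. The velocity is therefore Lipschitz on $\R^d$, and its divergence is at least $-\|\Delta V\|_\infty$ because $\Delta\psi\ge0$. Hence $\|\phi_t\|_\infty\le e^{t\|\Delta V\|_\infty}\|\phi_0\|_\infty$, and $\phi_t$ is the unique Lagrangian solution.

\step{Step 4: the limit set.}
Let $\mu_\alpha$ be the normalized measure carried by the rings $x_i(\alpha)$ and $y_a(0,\alpha)$. It is $1$-periodic in $\alpha$, and it determines $\alpha\in\T$ because the light loops are embedded and disjoint. By \eqref{eq:boot} and Proposition~\ref{prop:spiral}, $W_\infty(\phi_t,\mu_{\alpha(u(t))})\to0$. Since $\alpha(u(t))$ increases continuously to infinity, (i) follows.

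The additions to $V$ made after Proposition~\ref{prop:loop} change none of its derivatives at these rings. So each $\mu_\alpha$ is zero-flux stationary. By Proposition~\ref{prop:loop}(d), there are points $p$ arbitrarily close to $x_i(\alpha)$ with $F_{\mu_\alpha}(p)<F_{\mu_\alpha}(x_i)$. Moving a small mass $s$ from the ring $x_i$ to the ring $p$ changes $E$ by $s(F_{\mu_\alpha}(p)-F_{\mu_\alpha}(x_i))+O(s^2)<0$. This proves (ii).

All limit points are singular, so no sequence $\phi_{t_k}$ with $t_k\to\infty$ is bounded in $L^p$ for $p>1$. If $M=1$, then $\operatorname{MMD}(\phi_t,\omega)$ decreases to $\operatorname{MMD}(\mu_\alpha,\omega)$, which is positive because $\mu_\alpha\ne\omega$.
\end{proof}

\section{Scope of the result}

The inequality $d+q>4$ is essential to the method. It is exactly the condition under which the potential of a ring has a bounded Hessian, so that a ring can attract nearby mass. The theorem therefore says nothing about the energy distance in $\R^3$, where $d+q=4$, or about the plane. The target and the initial density are also tuned to each other, and the target is built from cutoff functions. The theorem rules out a convergence result for all smooth data, but it does not exclude convergence for generic data or for real-analytic targets.

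\appendix
\section{Appendix: the problem on a small circle}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:circle}]
\step{Step 1: rescaling.}
We seek $T_\eta$ in the form $\ip{T_\eta}f=(\eta w_0)^{-1}\ip S{f(p+\eta\,\cdot)}$, where $\ip Sf=\frac1{2\pi}\int(\sigma f+\tau\partial_nf)\dd\theta$ is a source on the unit circle. We take
\[
 g_\eta=U_0(T_\eta-T_p)+\eta^{\beta-1}L\bigl((\cdot-p)/\eta\bigr),
\]
with $L$ affine. Put $w_\eta(y,y')=w(p+\eta y,p+\eta y')/w_0$. Then $F^\eta(p+\eta y)=F_{\rm reg}(p)+\eta^{\beta-1}W(y)$, where
\[
 W(y)=\eta^{1-\beta}\bigl(F_{\rm reg}(p+\eta y)-F_{\rm reg}(p)\bigr)+L(y)+\ip S{w_\eta(y,\cdot)|y-\cdot|^\beta}.
\]
We impose
\begin{equation}\label{eq:clamp}
 W=\partial_nW=0\ \text{ on }\{|y|=1\},\qquad\ip S1=\eta w_0\mu,\qquad\ip Sy=\hat\xi.
\end{equation}
Because $T_p$ is balanced, the first term of $W$ converges smoothly to $0$ if $\beta<3$, and to $\frac12y\cdot Ay$ if $\beta=3$. The moment conditions make $T_\eta-T_p$ annihilate affine functions. So (i) follows once $\sigma$, $\tau$ and $L$ are shown to be bounded.

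\step{Step 2: solvability.}
First let $w_\eta\equiv1$, and write $y=e^{t+i\theta}$. The Fourier mode $(\sigma,\tau)e^{ik\theta}$ has potential
\begin{equation}\label{eq:mode}
 e^{ik\theta}e^{\beta t/2}\bigl(a\,h_k(t)-\tau h_k'(t)\bigr),\qquad a=\sigma+\frac\beta2\tau,
\end{equation}
where
\[
 h_k(t)=\frac1{2\pi}\int_0^{2\pi}(2\cosh t-2\cos\theta)^{\beta/2}\cos k\theta\dd\theta
\]
is even and $C^3$. The classical integral of $|2\sin(\theta/2)|^\lambda\cos k\theta$, for $\lambda=\beta$ and $\lambda=\beta-2$, gives
\[
 h_k(0)=\frac{(-1)^k\Gamma(\beta+1)}{\Gamma(\beta/2+k+1)\Gamma(\beta/2-k+1)},\qquad
 \frac{h_k''(0)}{h_k(0)}=\frac{\beta^2/4-k^2}{\beta-1}.
\]
The numbers $h_k(0)$ and $h_k''(0)$ are nonzero, and are of orders $|k|^{-1-\beta}$ and $|k|^{1-\beta}$. In the modes $|k|\le1$, which also involve $L$ and the moments, the system is square and is injective by \eqref{eq:cpd}. Hence the linear map in \eqref{eq:clamp} is an isomorphism
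\[
 H^2\times H^3\times\R^3\ni(\sigma,\tau,L)\longmapsto(W,\partial_nW,\text{moments})\in H^{3+\beta}\times H^{2+\beta}\times\R^3.
\]

Multiplication by a smooth function of $y'$ is bounded on the pairs $(\sigma,\tau)$, and multiplication by a smooth function of $y$ is bounded on the pairs $(W,\partial_nW)$. Expand a cutoff of $w_\eta-1$ in a Fourier series in $(y,y')$. This shows that the operator with $w_\eta$ differs from the one above by $O(\eta)$ in norm. So \eqref{eq:clamp} has a unique solution for small $\eta$, and it converges as $\eta\to0$.

For fixed $\eta$, rotating the problem gives a smooth family of invertible operators with smooth data. The rotated solution thus depends smoothly on the angle, which means that $\sigma$ and $\tau$ are smooth. The third derivatives of $|y|^\beta$ are uniformly integrable along the circle. Hence $W$ is $C^2$, and $W_{nn}=\eta^{3-\beta}F^\eta_{nn}$ converges uniformly on the circle. This proves (ii).

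\step{Step 3: the limit.}
Suppose that \eqref{eq:mode} cancels the Cauchy data of $b|y|^k\cos k\theta$, where $k\in\{1,2\}$. Then $a=-b/h_k(0)$ and $\tau=(k-\beta/2)b/h_k''(0)$, and the sum of the two functions has
\begin{equation}\label{eq:Wnn}
 W_{nn}=b\Bigl[\Bigl(k-\frac\beta2\Bigr)^2-\frac{\beta^2/4-k^2}{\beta-1}\Bigr]\cos k\theta.
\end{equation}
For $k=1$, the term $b|y|\cos\theta$ is the linear part of $L$. It is a nonzero multiple of $\hat\xi\cdot y$, since $b=0$ would force $\sigma=\tau=0$. The bracket equals $\beta(\beta-2)(\beta-4)/(4(\beta-1))\ne0$. If $\beta<3$, no other mode is present in the limit, and (iii) follows.

Let $\beta=3$. For $k=1$ we have $h_1(0)=-32/(5\pi)$ and $h_1''(0)=-4/\pi$. Hence $\tau=\pi b/8$ and $\sigma=-\pi b/32$, and the first moment is $(\sigma+\tau)/2=3\pi b/64$. The bracket in \eqref{eq:Wnn} is $-3/8$, so this mode contributes $-\frac8\pi\hat\xi\cdot n$.

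For $k=2$ the bracket is $9/8$. The traceless part of $\frac12y\cdot Ay$ therefore contributes $\frac9{16}(n\cdot An-\frac12\tr A)$.

For $k=0$ we have $\sigma=0$, and the datum is $\frac14\tr A\,|y|^2$. At $t=0$, the second $t$-derivative of \eqref{eq:mode} is then $\beta/2$ times the first. The condition $\partial_nW=0$ makes the first derivative equal to $-\frac12\tr A$, so this mode contributes $\tr A-\frac34\tr A=\frac14\tr A$. The three contributions add up to \eqref{eq:Theta}.
\end{proof}

\end{document}
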